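\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}

\begin{document}
\title{\bf Fixed effects quantile regression\\ in wide dynamic panels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
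\noindent We study quantile regression with individual effects for $n$ units observed over $T$ periods, allowing serial dependence and lagged responses. Bias-corrected inference in this model has recently been justified for bounded $n/T$. We show that the half-panel jackknife of the standard, unsmoothed estimator is asymptotically normal and correctly centered whenever $n=O(T^{2-\eps})$. The exponent 2 is best possible: one-dependent data can produce a bias of order $T^{-3/2}$, which is absent under independence. We then construct an estimator with the same limit law for $n$ as large as any given power of $T$, provided the conditional error density is smooth enough. Both estimators are analyzed through sums of rank statistics over a diverging number of blocks.

\medskip
\noindent\textbf{MSC 2020 subject classifications:} Primary 62G20, 62M10; secondary 62G30, 60F05.

\medskip
\noindent\textbf{Keywords:} Incidental parameters, Jackknife, Local limit theorem, Panel data, Quantile regression, Rank scores.
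\end{abstract}

\section{Introduction}

The basic tool for estimating quantile effects from panel data is the fixed effects estimator of \citet{K04}. It fits one intercept per unit, and the errors in these intercepts bias the common slope. The bias depends on the number of periods $T$, whereas the standard error also decreases with the number of units $n$. Since most microeconomic panels have far more units than periods, it is important to know how large $n$ may be before inference breaks down.

The setting is as follows. We fix $\tau\in(0,1)$ and observe $(Y_{it},X_{it})\in\mathbb R\times\mathbb R^p$, $1\le i\le n$, $1\le t\le T$, with
\[
Y_{it}=\alpha_i+X_{it}^\top\beta+U_{it},\qquad \P(U_{it}\le0\mid X_{it})=\tau .
\]
The $\alpha_i$ are unknown constants. The units are independent and may have different laws. Within a unit the data are stationary and serially dependent, and $X_{it}$ may contain lags of $Y_{it}$. With $\rho_\tau(u)=u(\tau-\ind{u\le0})$, the fixed effects estimator $\widehat\beta$ is any minimizer of
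\begin{equation}\label{profile}
b\mapsto\sum_{i=1}^n\min_{\alpha\in\mathbb R}\sum_{t=1}^T\rho_\tau(Y_{it}-\alpha-X_{it}^\top b).
\end{equation}

Our aim is to find the powers of $T$ up to which $n$ can grow once the bias of order $1/T$ has been removed. For smooth likelihoods and independent data, $n=o(T^3)$ suffices \citep{HN04}, and the split-panel jackknife of \citet{DJ15} for dynamic models rests on an expansion of the bias in integer powers of $1/T$. We prove that for $\widehat\beta$ under serial dependence the critical exponent is 2. Correction works for $n=O(T^{2-\eps})$, and it can fail when $n$ is of order $T^2$, because the bias need not have an expansion in integer powers. This limitation belongs to the estimator and not to the model. If the conditional error density has $s$ bounded derivatives, a modified estimator is centered for $n=O(T^{s-\eps})$ and has the same asymptotic variance.

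We take our approach from \citet{EZ26}, who estimate an integrated tail copula in the presence of changing margins. They rank the data within blocks, so that the marginal nuisance functions need not be estimated, and they recover the global rate by adding a diverging number of block statistics. The gradient of \eqref{profile} is a sum of this kind, with units as blocks. Our modified estimator uses the idea a second time, by splitting each unit into a diverging number of interleaved blocks. Because we have very many blocks, it is not enough to bound the error of each block in absolute value, and we need its mean to high precision. The main new tool for this is a conditional local limit theorem for the number of residuals below a level. The theorem is integrated over the level and therefore needs no aperiodicity assumption.

Asymptotic normality of $\widehat\beta$ was proved by \citet{KGM12} for $n^2(\log n)^3/T\to0$. \citet{GGV20} asked whether quantile regression really needs longer panels than smooth models do. By studying the means of the remainder terms, as we also do, they reached $n(\log T)^2/T\to0$ for independent and $n(\log T)^4/T\to0$ for dependent data. \citet{GK16} found the bias of order $1/T$ for a smoothed estimator. For the unsmoothed estimator, this bias and its correction are treated by \citet{AHW26} and \citet{CW26}; see \citet{CGWW26} for two-way effects. The work closest to ours is \citet{CW26}, which covers serial dependence and justifies the half-panel jackknife and a clustered variance estimator for bounded $n/T$. The leading bias term is thus known. To our knowledge, the range $n=O(T^{2-\eps})$ under dependence, its sharpness, and inference for arbitrary powers of $T$ in dynamic quantile panels are new.

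Section 2 gives the estimators, the conditions and the theorems. The positive results are proved in Section 3. Section 4 contains the example that establishes sharpness.

\section{Main Results}

We first express the estimators in terms of ranks within blocks, then list the conditions, and finally state the limit theorems. Throughout, $n\to\infty$, $T=T(n)\to\infty$, and $n\le T^A$ for an arbitrary fixed $A$.

\subsection{The estimators}

Let $I\subset\{1,\dots,T\}$ be a block of size $L$. Let $R^I_{it}(b)$ be the rank of $Y_{it}-X_{it}^\top b$ among the residuals of unit $i$ with time index in $I$, ties being broken by time. For weights $w_k$ with $\sum_kw_k=1$ and $\sum_kkw_k=\tau L$, define the block score
\begin{equation}\label{block}
\sum_{t\in I}X_{it}\Big(\sum_kw_k\ind{R^I_{it}(b)\le k}-\tau\Big).
\end{equation}
It does not depend on $\alpha_i$.

Let $S_i(b)$ be this score for $I=\{1,\dots,T\}$, with weights supported on $\lfloor\tau T\rfloor$ and $\lfloor\tau T\rfloor+1$, and put $\bS=(nT)^{-1}\sum_iS_i$. We use the duality between quantiles and rank scores \citep{GJ92}:
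\[
\min_\alpha\sum_t\rho_\tau(e_t-\alpha)=\max\Big\{\sum_t(\tau-a_t)e_t:\ a_t\in[0,1],\ \sum_ta_t=\tau T\Big\}.
\]
The maximum is attained by assigning the $a_t$ to the smallest $e_t$ first. Hence $\bS(b)$ is a subgradient of the convex function \eqref{profile} divided by $nT$.

For even $T$, the half-panel jackknife is $\widehat\beta_J=2\widehat\beta-(\widehat\beta_1+\widehat\beta_2)/2$, where $\widehat\beta_1$ and $\widehat\beta_2$ use the first and the last $T/2$ periods. For standard errors, let $\iota_l$ be the $l$th unit vector and define
\[
\widehat\Gamma\iota_l=\sqrt T\Big\{\bS\Big(\widehat\beta+\frac{\iota_l}{2\sqrt T}\Big)-\bS\Big(\widehat\beta-\frac{\iota_l}{2\sqrt T}\Big)\Big\},\qquad
\widehat V=\frac1{nT}\sum_{i=1}^nS_i(\widehat\beta)S_i(\widehat\beta)^\top .
\]

For the modified estimator, fix $a\in(0,1/3)$ and let $s$ be the integer in Condition \ref{c2} below. Put $M=\lceil T^a\rceil$ and $L=\lfloor T/M\rfloor$, and consider the interleaved blocks
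\[
I_j=\{j,j+M,\dots,j+(L-1)M\},\qquad j=1,\dots,M.
\]
On the nodes $k_l=\lfloor\tau L\rfloor+l\lfloor\sqrt L\rfloor$, $l=0,\dots,s$, take the unique weights satisfying
\begin{equation}\label{weights}
\sum_{l=0}^sw_{k_l}\frac{k_l(k_l+1)\cdots(k_l+j-1)}{L(L+1)\cdots(L+j-1)}=\tau^j,\qquad j=0,\dots,s.
\end{equation}
Let $\widetilde S_i(b)$ be the sum of the scores \eqref{block} over $I_1,\dots,I_M$, and put $\widetilde\bS=(nT)^{-1}\sum_i\widetilde S_i$. Finally, define
\[
\beta^{(0)}=\widehat\beta,\qquad\beta^{(j+1)}=\beta^{(j)}-\widehat\Gamma^{-1}\widetilde\bS(\beta^{(j)}),\qquad\widetilde\beta=\beta^{(3s)}.
\]

\subsection{Conditions}

The constants $K\ge1$ and $K_D$ below do not depend on $i$. We describe short memory by a coupling, in the manner of \citet{W05}.

\begin{condition}\label{c1}
The units are independent, and $(X_{it},U_{it})=g_i((\eta_{i,t+j})_{j\in\mathbb Z})$ for a measurable $g_i$ and innovations $\eta_{it}$ that are i.i.d.\ in $t$. Let $(X_i^{(l)},U_i^{(l)})$ be obtained from $(X_{i0},U_{i0})$ by replacing all $\eta_{ij}$, $|j|>l$, with independent copies. For all $D>0$ and $l\ge1$,
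\[
\E|X_{i0}|^D\le K_D,\qquad\E\min\{1,|X_{i0}-X_i^{(l)}|+|U_{i0}-U_i^{(l)}|\}\le K_Dl^{-D}.
\]
\end{condition}

The second condition concerns the law of a single observation.

\begin{condition}\label{c2}
Given $X_{i0}=x$, the error $U_{i0}$ has a density $f_i(\cdot\mid x)$. For an integer $s\ge2$, this density and its first $s$ derivatives are bounded by $K$. Moreover, $f_i:=\E f_i(0\mid X_{i0})\ge1/K$.
\end{condition}

Put $\gamma_i=\E[X_{i0}f_i(0\mid X_{i0})]/f_i$, $Z_{it}=X_{it}-\gamma_i$ and $\psi_{it}=\ind{U_{it}\le0}-\tau$. Define
\begin{align*}
\Gamma_i&=\E[f_i(0\mid X_{i0})Z_{i0}Z_{i0}^\top],&\nu_i&=\E[f_i'(0\mid X_{i0})Z_{i0}],\\
\sigma_i^2&=\sum_{j\in\mathbb Z}\E[\psi_{i0}\psi_{ij}],&V_i&=\sum_{j\in\mathbb Z}\E[\psi_{i0}\psi_{ij}Z_{i0}Z_{ij}^\top].
\end{align*}
The third condition concerns pairs of observations. It is not needed for $\widetilde\beta$.

\begin{condition}\label{c3}
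We have $\E|U_{i0}|^{1/K}\le K$. For $j\ne0$ and $|\delta|\le1/K$, the pair $(U_{i0}-X_{i0}^\top\delta,\,U_{ij}-X_{ij}^\top\delta)$ has a density bounded by $K$. For $j\ne0$, a version of
\[
\kappa_{ij}(u)=\E[Z_{i0}\ind{U_{ij}\le0}\mid U_{i0}=u]
\]
satisfies $|\kappa_{ij}(u)-\kappa_{ij}(0)|\le K|u|$ for $|u|\le1/K$.
\end{condition}

The last condition ensures identification and a limiting covariance.

\begin{condition}\label{c4}
As $n\to\infty$, $\overline\Gamma:=n^{-1}\sum_i\Gamma_i\to\Gamma_\infty$ and $n^{-1}\sum_iV_i\to V_\infty$, with positive definite limits.
\end{condition}

\subsection{Theorems}

Write $W_i=\sum_{t=1}^TZ_{it}\psi_{it}$, $\bW=(nT)^{-1}\sum_iW_i$ and $\Sigma=\Gamma_\infty^{-1}V_\infty\Gamma_\infty^{-1}$. The leading bias is determined by
\[
B_i=\frac{\sigma_i^2\nu_i}{2f_i^2}-\sum_{j\ne0}\kappa_{ij}(0),\qquad d_n=-\overline\Gamma^{-1}\frac1n\sum_{i=1}^nB_i .
\]

\begin{theorem}\label{main}
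Under Conditions \ref{c1}--\ref{c4}, for every $\eps>0$,
\begin{equation}\label{expansion}
\widehat\beta-\beta=\frac{d_n}T-\overline\Gamma^{-1}\bW+O_P(T^{-3/2+\eps})+o_P((nT)^{-1/2}).
\end{equation}
If $n=O(T^{2-\eps})$ for some $\eps>0$, then
\begin{equation}\label{clt}
\sqrt{nT}\Big(\widehat\beta-\beta-\frac{d_n}T\Big)\stackrel d\to N(0,\Sigma),\qquad\sqrt{nT}(\widehat\beta_J-\beta)\stackrel d\to N(0,\Sigma).
\end{equation}
If the observations within each unit are independent and $s\ge3$, then \eqref{clt} holds for $n=o(T^3)$.
\end{theorem}

As an illustration, let $Y_{it}=\alpha_i+\beta Y_{i,t-1}+U_{it}$ be stationary, with $|\beta|<1$ and bounded $\alpha_i$. Let the errors be i.i.d.\ with all moments, $\tau$-quantile zero, and a density $f$ as in Condition \ref{c2}. All four conditions then hold. We have $\nu_i=0$, $\kappa_{ij}=0$ for $j>0$, and $\kappa_{ij}=-\beta^{|j|-1}\E\rho_\tau(U)$ for $j<0$. Hence
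\[
d_n=-(1+\beta)\frac{\E\rho_\tau(U)}{f(0)\Var U}.
\]
For normal errors this equals $-(1+\beta)$ at every $\tau$, the value found by \citet{N81} for least squares.

The next result shows that the exponents $3/2$ and $2$ in Theorem \ref{main} cannot be improved, however smooth the conditional density is.

\begin{theorem}\label{sharp}
There is a one-dependent model with $p=1$, $\tau=1/2$, $|X_{it}|=1$ and $\Sigma=1/4$ that satisfies Conditions \ref{c1}--\ref{c4} for every $s$ and has the following property. Let $n$ be even, let $T$ be a multiple of $4$, and let $\liminf n/T^2>0$. Then $d_n=0$ and, with $c_0=(120\pi)^{-1/2}$,
\[
\widehat\beta-\beta=-\bW+\frac{c_0+o_P(1)}{T^{3/2}},\qquad
\widehat\beta_J-\beta=-\bW+\frac{(2-2^{3/2})c_0+o_P(1)}{T^{3/2}}.
\]
In particular, both statements in \eqref{clt} fail.
\end{theorem}

Interleaved blocks remove this restriction.

\begin{theorem}\label{wide}
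Assume Conditions \ref{c1}, \ref{c2} and \ref{c4}. If $nT/L^{s+1}\to0$, then
\[
\sqrt{nT}(\widetilde\beta-\beta)\stackrel d\to N(0,\Sigma).
\]
The growth condition holds if $n=O(T^{s-\eps})$ and $a<\eps/(s+1)$.
\end{theorem}

\begin{corollary}\label{cor}
Under Conditions \ref{c1}, \ref{c2} and \ref{c4}, $\widehat\Gamma^{-1}\widehat V(\widehat\Gamma^{-1})^\top\stackrel\P\to\Sigma$. Hence Wald confidence intervals centered at $\widehat\beta_J$ or $\widetilde\beta$ are asymptotically correct under the assumptions for \eqref{clt} or Theorem \ref{wide}, respectively. In the model of Theorem \ref{sharp}, the coverage of the jackknife interval tends to zero if $n/T^2\to\infty$.
\end{corollary}

\begin{remark}
Theorems \ref{main} and \ref{sharp} determine the critical exponent, but they leave open sequences such as $n=T^2/\log T$. In the example, the joint density of consecutive errors is bounded, as is usually assumed in this literature, but discontinuous. We do not decide whether smoothness of all joint densities raises the exponent for $\widehat\beta_J$. Also, Condition \ref{c1} includes geometric decay but not the fixed polynomial rates that \citet{CW26} allow for bounded $n/T$.
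\end{remark}

\section{Proofs}

\subsection{Notations}

We drop the index $i$ when dealing with one unit. Scores are written as functions of $\delta=b-\beta$, and always $|\delta|\le T^{-1/2}$. All bounds are for large $T$ and are uniform in $i$ and $\delta$. Put
\[
e_t=U_t-X_t^\top\delta,\qquad F_\delta(y)=\P(e_t\le y),\qquad H_\delta(y)=\E[Z_t(\ind{e_t\le y}-\tau)].
\]
By Condition \ref{c2}, $F_\delta$ and $H_\delta$ have $s+1$ bounded derivatives, and $F_\delta'\ge1/(2K)$ in a fixed neighborhood of $0$. Since $\E[Z_0f(0\mid X_0)]=0$, Taylor's formula gives
\begin{align}
F_\delta(y)&=\tau+f\cdot(y+\gamma^\top\delta)+O(y^2+|\delta|^2),\label{F}\\
H_\delta(y)&=\Gamma\delta+\tfrac12\nu y^2+O(|y|^3+|y||\delta|+|\delta|^2).\label{H}
\end{align}
The coefficients of the $X_t$ in \eqref{block} sum to zero, so we may replace $X_t$ by $Z_t$. A block score therefore equals $\sum_kw_kS_I^k(\delta)$, where
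\[
S_I^k(\delta)=\sum_{t\in I}Z_t(\ind{R^I_t\le k}-\tau).
\]

Fix a sufficiently small $\omega>0$ and let $m=\lceil T^\omega\rceil$. We write $x\lesssim y$ if $|x|\le Cm^{C'}y$, where $C'$ does not depend on $\omega$. The letters $c,C$ denote positive constants. A quantity is \emph{negligible} if it is $O(T^{-D})$ for every $D$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

Enlarge each $\eta_t$ to $\zeta_t$ by attaching its own independent copy of the whole innovation sequence. Define $(X_t^*,U_t^*)$ like $(X_t,U_t)$, but take the innovations at distance more than $m$ from $t$ from that copy. Define $Z_t^*$ and $e_t^*$ accordingly. Then $(X_t^*,U_t^*)$ has exactly the law of $(X_t,U_t)$, and it is a fixed function of the i.i.d.\ variables $\zeta_{t-m},\dots,\zeta_{t+m}$. By Condition \ref{c1}, for each $D$, w.o.p.\ for all $1\le t\le T$,
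\begin{equation}\label{couple}
|X_t-X_t^*|+|U_t-U_t^*|\le T^{-D},\qquad|X_t|+|Z_t|+|Z_t^*|\le m.
\end{equation}
As $e_t$ has a bounded density, for fixed $(y,\delta)$ we have w.o.p.\ $\ind{e_t\le y}=\ind{e_t^*\le y}$ for all these $t$. Under Condition \ref{c3}, for $t\ne t'$ and small $x$,
\[
\P(|e_t-e_{t'}|\le x)\le\P(|e_t|>x^{-1/2})+4Kx^{1/2}=O(x^{1/(2K)}).
\]
In that case, for fixed $\delta$, the two sets of residuals w.o.p.\ have no ties and the same ranks.

We will also use the following bound. If $|g|\le m$, then w.o.p.
\begin{equation}\label{bern}
\sum_{t\in I}\{g(X_t^*,U_t^*)-\E g(X_0,U_0)\}\lesssim1+\{|I|\,\E|g(X_0,U_0)|^2\}^{1/2}.
\end{equation}
To see this, apply Bernstein's inequality within each residue class modulo $2m+1$.

\subsection{Two preliminary lemmas}

The first lemma collects the consequences of short memory.

\begin{lemma}\label{basic}
Under Conditions \ref{c1} and \ref{c2}, the terms of the series defining $\sigma^2$ and $V$ are $O(|j|^{-D})$ for every $D$. Moreover, $\Var W=TV+O(1)$ and $\E|W|^4=O(T^2)$. If Condition \ref{c3} also holds, then $\kappa_j(0)=O(|j|^{-D})$ for every $D$.
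\end{lemma}

The second lemma is the local limit theorem. For $1\le t\le T$, let
\[
N_t(y)=\#\{1\le t'\le T:\ |t'-t|>2m,\ e^*_{t'}\le y\}.
\]
Let $\mathcal N_t$ be the $\sigma$-field generated by the $\zeta_j$ with $|j-t|\le3m$. Conditional probabilities given $\mathcal N_t$ are defined by integrating out the other innovations. With $\Phi$ and $\varphi$ the standard normal distribution function and density, put
\[
h=m^2T^{-1/2},\qquad\varphi_T(u)=\frac1{\sigma\sqrt T}\,\varphi\Big(\frac{\sqrt Tfu}\sigma\Big).
\]

\begin{lemma}\label{llt}
Under Conditions \ref{c1}--\ref{c3}, we have $\sigma^2\ge c$. The following hold uniformly in $t$, in $|y|\le h$, and in integers $l$ with $|l-\tau T|\le5m$.

\noindent(a) W.o.p.\ $N_t(-h)<l<N_t(h)$. Furthermore,
\[
\P(N_t(y)\ge l)-\Phi\big(\sqrt Tf\cdot(y+\gamma^\top\delta)/\sigma\big)\lesssim T^{-1/2}.
\]
(b) There is a nonrandom function $r_\delta$ with $\int_{-h}^hr_\delta(y)\,dy\lesssim T^{-3/2}$ such that, for every value of the conditioning variables,
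\[
|\P(N_t(y)=l\mid\mathcal N_t)-\varphi_T(y+\gamma^\top\delta)|\le r_\delta(y).
\]
\end{lemma}

Both lemmas are proved in Section \ref{details}.

\subsection{Proofs of Theorems \ref{main} and \ref{wide} and Corollary \ref{cor}}

We split the total score as
\[
\bS(\delta)=\bW+\E\bS(\delta)+\{\bS(\delta)-\E\bS(\delta)-\bW\},
\]
and likewise $\widetilde\bS$. Lemma \ref{basic}, Condition \ref{c4} and Lyapunov's theorem give
\begin{equation}\label{Wclt}
\sqrt{nT}\,\bW\stackrel d\to N(0,V_\infty).
\end{equation}
The rest of the argument is divided into four propositions, which are proved in Section \ref{details}. Conditions \ref{c1}, \ref{c2} and \ref{c4} are assumed in all of them. The first deals with the term in braces.

\begin{proposition}\label{lin}
Let $\mathcal E_i(\delta)=S_i(\delta)-W_i-T\Gamma_i\delta$, and define $\widetilde{\mathcal E}_i$ in the same way from $\widetilde S_i$. Then
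\begin{equation}\label{L2}
\E\sup_\delta|\mathcal E_i(\delta)|^2\lesssim T^{1/2},\qquad\E\sup_\delta|\widetilde{\mathcal E}_i(\delta)|^2\lesssim M^2L^{1/2}.
\end{equation}
Moreover, $\sup_\delta|\bS(\delta)-\E\bS(\delta)-\bW|=o_P((nT)^{-1/2})$, and the same holds for $\widetilde\bS$.
\end{proposition}

The next two give the means.

\begin{proposition}\label{mean}
Under Condition \ref{c3}, $\E S_i(\delta)-T\Gamma_i\delta-B_i\lesssim T^{-1/2}+T^{1/2}|\delta|$.
\end{proposition}

\begin{proposition}\label{iid}
(a) The weights in \eqref{weights} are bounded as $L\to\infty$, and
\[
\E\widetilde S_i(\delta)=T\Gamma_i\delta+O(T^{1/2}|\delta|+TL^{-(s+1)/2}).
\]
(b) Under Condition \ref{c3}, if the observations of unit $i$ are independent and $s\ge3$, then
\[
\E S_i(\delta)=T\Gamma_i\delta+B_i+O(T^{-1}+T|\delta|^2).
\]
\end{proposition}

The last one converts an expansion of the mean score into an expansion of $\widehat\beta$.

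\begin{proposition}\label{convex}
Let $\delta_n$, $r_n\ge0$, $0\le t_n\to0$ and $\varrho_n\le T^{-1/2}$ be nonrandom, with $|\delta_n|+r_n+(nT)^{-1/2}=o(\varrho_n)$. Suppose that
\[
|\E\bS(\delta)-\overline\Gamma(\delta-\delta_n)|\le r_n+t_n|\delta|\qquad\text{for }|\delta|\le\varrho_n.
\]
Then $\widehat\beta-\beta=\delta_n-\overline\Gamma^{-1}\bW+O_P(r_n+t_n|\delta_n|)+o_P((nT)^{-1/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{mean}, Proposition \ref{convex} applies with $\varrho_n=T^{-1/2}$, $\delta_n=d_n/T$, $r_n\lesssim T^{-3/2}$ and $t_n\lesssim T^{-1/2}$. Since $\omega$ can be taken arbitrarily small, \eqref{expansion} follows. Together with \eqref{Wclt}, it gives the first part of \eqref{clt}. The expansion also holds for each half panel, with bias $2d_n/T$, and the average of the two linear terms is $-\overline\Gamma^{-1}\bW$. This gives the second part.

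In the independent case we use Proposition \ref{iid}(b) instead. Take $\varrho_n=C_n(T^{-1}+(nT)^{-1/2})$, $r_n=CT^{-2}$ and $t_n=C\varrho_n$. If $n=o(T^3)$ and $C_n\to\infty$ slowly enough, then $\varrho_n\le T^{-1/2}$ and $r_n+t_n|\delta_n|=o((nT)^{-1/2})$. Hence \eqref{clt} follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wide} and Corollary \ref{cor}]
By \eqref{L2}, Proposition \ref{convex} applies with $\varrho_n=T^{-1/2}$, $\delta_n=0$, $t_n=0$ and $r_n\lesssim T^{-3/4}$. Thus $\widehat\beta-\beta=o_P(T^{-1/2})$. Using \eqref{L2} again, we obtain
\[
\widehat\Gamma-\overline\Gamma=O_P(T^{-1/5}),\qquad\frac1{nT}\sum_i|S_i(\widehat\beta-\beta)-W_i|^2=o_P(1).
\]
Lemma \ref{basic} and Chebyshev's inequality give $(nT)^{-1}\sum_iW_iW_i^\top\stackrel\P\to V_\infty$, so $\widehat V\stackrel\P\to V_\infty$. This proves the first claim of the corollary. Its other claims follow from the three theorems.

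Put $\delta^{(j)}=\beta^{(j)}-\beta$. By Propositions \ref{lin} and \ref{iid}(a) and the growth condition, uniformly in $\delta$,
\[
\widetilde\bS(\delta)=\bW+\overline\Gamma\delta+O(T^{-1/2}|\delta|)+o_P((nT)^{-1/2}).
\]
By induction on $j$, each $\delta^{(j)}$ is $o_P(T^{-1/2})$ and
\[
\delta^{(j+1)}=-\overline\Gamma^{-1}\bW+O_P(T^{-1/5})|\delta^{(j)}|+o_P((nT)^{-1/2}).
\]
After $3s$ steps, the initial error contributes $O_P(T^{-1/2-3s/5})$. This is $o_P((nT)^{-1/2})$, because $n\le T^s$ eventually. Now apply \eqref{Wclt}.
\end{proof}

\subsection{Proofs of the lemmas and propositions}\label{details}

\begin{proof}[Proof of Lemma \ref{basic}]
Let $\xi$ be one of $\psi_0$, $Z_0\psi_0$ and $Z_0\ind{0<U_0\le u}$. By Condition \ref{c1}, the bounded density of $U_0$ and H\"older's inequality, resampling the innovations outside $[-l,l]$ changes $\xi$ by $O(l^{-D})$ in $L^4$, uniformly in $u$. By Jensen's inequality, $\xi^{[l]}=\E[\xi\mid\eta_{-l},\dots,\eta_l]$ satisfies $\|\xi-\xi^{[l]}\|_4=O(l^{-D})$. Hence the covariance at lag $j$ of any two such variables is $O(|j|^{-D})$. This proves the claims about $\sigma^2$, $V$ and $\Var W$.

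For $\xi=Z_0\psi_0$, write $\xi=\xi^{[0]}+\sum_{l\ge1}(\xi^{[l]}-\xi^{[l-1]})$. The time shifts of the $l$th term are centered and $2l$-dependent. Splitting into residue classes shows that the sum of $T$ of them has $L^4$ norm $O(l^{1-D}\sqrt T)$. Summing over $l$ gives $\|W\|_4=O(\sqrt T)$.

Finally, for $0<u\le1/K$, Condition \ref{c3} gives
\[
\E[Z_0\ind{0<U_0\le u}\ind{U_j\le0}]=uf\kappa_j(0)+O(u^2).
\]
By the covariance bound and \eqref{H}, the left side is $\tau H_0(u)+O(|j|^{-2D})=O(u^2+|j|^{-2D})$. Take $u=|j|^{-D}/K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{llt}]
\emph{Step 1: resampling one stretch of innovations.} Replace $\zeta_{-m},\dots,\zeta_m$ by independent copies, and let $e_t^\circ$ be the resulting value of $e_t^*$. Put
\[
\Delta(y)=\sum_{|t|\le2m}(\ind{e_t^*\le y}-\ind{e_t^\circ\le y}).
\]
We claim that there is an integer $v$, not depending on $y$, with $1\le|v|\le4m+1$, such that
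\begin{align}
\P(\Delta(y)=v)&\ge cm^{-3}&&\text{for }|y|\le h,\label{atom}\\
\P(\Delta(y')-\Delta(y)=1)&\ge c(y'-y)&&\text{for }|y|,|y'|\le h,\ y'-y\ge1/T.\label{jump}
\end{align}

For \eqref{atom}, place i.i.d.\ innovations on a circle with $\ell\in\{7m,7m+1\}$ sites. Compute a starred residual at each site from the innovations within distance $m$, and count the nonpositive residuals. The count is an integer with mean $\ell F_\delta(0)$. For one of the two values of $\ell$, this mean is at distance at least $\frac12\min\{F_\delta(0),1-F_\delta(0)\}$ from $\mathbb Z$, so the variance is at least $c$.

Partition the circle into four arcs of length at most $2m+1$. By the Efron--Stein inequality, the variance is at most the sum, over the arcs, of the expected conditional variance given the innovations outside the arc. Enlarging an arc to length $2m+1$ can only increase its term, which then equals $\frac12\E\Delta(0)^2$ because $\ell\ge6m+1$. Thus
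\begin{equation}\label{nondeg}
\E\Delta(0)^2\ge c.
\end{equation}
Since $|\Delta(0)|\le4m+1$, \eqref{atom} follows for $y=0$. It extends to $|y|\le h$ because $\P(\Delta(y)\ne\Delta(0))=O(mh)$.

For \eqref{jump}, it suffices that $e_0^*$ is the only one of the $e_t^*,e_t^\circ$, $|t|\le2m$, lying in $(y,y']$. Note that $e_0^*$ is independent of every $e_t^\circ$. For the pairs $(e_0^*,e_t^*)$ we use Condition \ref{c3} and \eqref{couple}. The probability of this event is therefore at least $(y'-y)/(2K)-Cm(y'-y)^2$, up to a negligible term. This proves \eqref{jump}.

\emph{Step 2: conditional independence.} Choose $J\ge cT/m$ centers in $[3m+1,T-3m]$, at distance more than $6m$ from each other and from $t$. Let $\mathcal G$ be generated by the innovations at distance more than $m$ from all centers, so that $\mathcal N_t\subset\mathcal G$. Conditioning of this kind goes back to \citet{GH83}.

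Let $N^{(j)}$ count the $e_{t'}^*\le y$ with $t'$ within $2m$ of the $j$th center. Then $N_t(y)-\sum_jN^{(j)}$ is $\mathcal G$-measurable, and the $N^{(j)}$ are independent given $\mathcal G$. In particular, \eqref{nondeg} gives
\begin{equation}\label{varlow}
\Var N_t(0)\ge\tfrac12J\,\E\Delta(0)^2\ge cT/m.
\end{equation}
The variable $\chi_j=\E[e^{\im\theta N^{(j)}}\mid\mathcal G]$ depends only on innovations within $3m$ of the $j$th center. So the $\chi_j$ and $\mathcal N_t$ are mutually independent. With $d(\theta,y)=\|1-e^{\im\theta\Delta(y)}\|_2$, we have $\E|\chi_j|^2=\E\cos(\theta\Delta(y))=1-d(\theta,y)^2/2$. Hence
\begin{equation}\label{product}
\big|\E[e^{\im\theta N_t(y)}\mid\mathcal N_t]\big|\le\prod_j\E|\chi_j|\le\exp\{-Jd(\theta,y)^2/4\}.
\end{equation}

\emph{Step 3: normal approximation.} Let $N(y)=\sum_{t'=1}^T\ind{e_{t'}^*\le y}$, with $|y|\le h$. The summands are $2m$-dependent, and each differs from $\ind{U_{t'}\le0}$ with probability $O(h)$. Thus Lemma \ref{basic} gives $\Var N(y)-T\sigma^2\lesssim\sqrt T$, and the same holds for $N_t(y)$. Comparing this with \eqref{varlow} at one fixed, sufficiently large $T$ shows that $\sigma^2\ge c$ uniformly in $i$.

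Let $G_y$ be normal with mean $\tau T+Tf\cdot(y+\gamma^\top\delta)$ and variance $T\sigma^2$. By \eqref{F}, $\E N(y)-\E G_y\lesssim1$. We use Theorem 2.6 of \citet{CS04}: if a sum of centered $q$-dependent variables $\xi_j$, $q\ge1$, has variance one, then its Kolmogorov distance from $\Phi$ is at most $Cq^2\sum_j\E|\xi_j|^3$. It yields
\begin{equation}\label{BE}
\sup_x|\P(N(y)\le x)-\P(G_y\le x)|\lesssim T^{-1/2}.
\end{equation}
Hoeffding's inequality within residue classes shows that w.o.p.\ $|N(y)-\E N(y)|\le m\sqrt T$. Since $|N_t(y)-N(y)|\le4m+1$, part (a) follows.

This tail bound and \eqref{BE} also give $\int|\P(N(y)\le x)-\P(G_y\le x)|\,dx\lesssim1$. Hence the characteristic functions of $N(y)$ and $G_y$ differ by $\lesssim|\theta|$. Both $N(y)$ and $N_t(y)$ are within $O(m)$ of the count over $|t'-t|>4m$, which is independent of $\mathcal N_t$. Therefore
\begin{equation}\label{small}
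\E[e^{\im\theta N_t(y)}\mid\mathcal N_t]-\E e^{\im\theta G_y}\lesssim|\theta|.
\end{equation}

\emph{Step 4: the remaining frequencies.} Put $\theta_0=m^4T^{-1/2}$ and
\[
\mathcal B=\{(\theta,y):\ \theta_0<|\theta|\le\pi,\ |y|\le h,\ d(\theta,y)\le m^2T^{-1/2}\}.
\]
We show that $\mathcal B$ has area $\lesssim T^{-3/2}$. By \eqref{atom}, $d(\theta,y)\ge cm^{-3/2}|1-e^{\im\theta v}|$. So if $(\theta,y)\in\mathcal B$, then $\theta$ is within $\theta_0$ of a multiple of $2\pi/v$, and this multiple is nonzero. Such $\theta$ form a set of measure $\lesssim T^{-1/2}$, and they satisfy $|\theta|\ge c/m$. If $(\theta,y)$ and $(\theta,y')$ both lie in $\mathcal B$ and $y'-y\ge1/T$, then \eqref{jump} gives
\[
2m^2T^{-1/2}\ge\|e^{\im\theta\Delta(y')}-e^{\im\theta\Delta(y)}\|_2\ge c|\theta|(y'-y)^{1/2}.
\]
Thus for each $\theta$ the section of $\mathcal B$ has diameter $\lesssim1/T$, and the area bound follows.

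Now apply Fourier inversion on $[-\pi,\pi]$ to $\P(N_t(y)=l\mid\mathcal N_t)$. By \eqref{small}, the range $|\theta|\le\theta_0$ contributes the density of $G_y$ at $l$, with an error $\lesssim\theta_0^2\lesssim1/T$. Here we use that the normal characteristic function has a negligible integral over $|\theta|>\theta_0$. The density of $G_y$ has derivative $O(1/T)$, so its value at $l$ differs by $\lesssim1/T$ from its value at $\tau T$, which is $\varphi_T(y+\gamma^\top\delta)$. By \eqref{product}, the other frequencies contribute at most the measure of $\{\theta:(\theta,y)\in\mathcal B\}$ and a negligible term. Let $r_\delta(y)$ be the sum of these error bounds. Its integral is $\lesssim h/T+T^{-3/2}\lesssim T^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $I$ be the full block or an interleaved block, let $\ell=|I|$, and let $|k-\tau\ell|\le C\sqrt\ell$. Take a grid of mesh $1/T$ for $(y,\delta)$, $|y|\le1$. It has polynomially many points. By \eqref{couple} and \eqref{bern}, with $Z_t$ truncated at $m$, w.o.p.\ at all grid points
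\begin{align}
\sum_{t\in I}\ind{e_t\le y}-\ell F_\delta(y)&\lesssim\sqrt\ell,\label{g1}\\
\sum_{t\in I}Z_t(\ind{e_t\le y}-\ind{U_t\le0})-\ell H_\delta(y)&\lesssim1+\{\ell(|y|+|\delta|)\}^{1/2},\label{g2}\\
\#\{t\in I:|e_t-y|\le Cm/T\}&\lesssim1.\label{g3}
\end{align}
By \eqref{g3} and $|X_t|\le m$, the bounds \eqref{g1} and \eqref{g2} extend to all $(y,\delta)$ with $|y|\le1$. Also, the number of residuals tied at any such $y$ is $\lesssim1$.

By \eqref{F} and \eqref{g1}, the $k$th smallest residual $q$ satisfies $q\lesssim\ell^{-1/2}$. The indicators $\ind{R_t^I\le k}$ and $\ind{e_t\le q}$ differ for $\lesssim1$ indices. Taking $y=q$ in \eqref{g2} and using \eqref{H}, we find that w.o.p.
\[
\sup_\delta\Big|S_I^k(\delta)-\sum_{t\in I}Z_t\psi_t-\ell\,\Gamma\delta\Big|\lesssim\ell^{1/4}.
\]
The left side is always at most $C\sum_t(1+|Z_t|)$, so the bound also holds in $L^2$. The weights sum to one and are bounded; the latter is shown in the proof of Proposition \ref{iid}, which does not use the present result. Adding over the blocks gives \eqref{L2}, since the interleaved blocks omit fewer than $M$ observations.

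For the last claim, note that $nT(\bS-\E\bS-\bW)=\sum_i(\mathcal E_i-\E\mathcal E_i)$. We symmetrize this sum with independent random signs. Given the data, the vector $(S_i(\delta))_{i\le n}$ is determined by the signs of at most $nT^2$ affine functions of $\delta$, so it takes $O((nT^2)^p)$ values. Rounding $\delta$ in the terms $T\Gamma_i\delta$ to a grid of mesh $1/(nT)$ changes each of them by $O(1/n)$. The maximal inequality for finitely many Rademacher sums now gives
\[
\E\sup_\delta\Big|\sum_i(\mathcal E_i-\E\mathcal E_i)\Big|\le C\sqrt{\log T}\Big(1+\sum_i\E\sup_\delta|\mathcal E_i|^2\Big)^{1/2}=o(\sqrt{nT}).
\]
The same argument applies to $\widetilde\bS$, because $M^2L^{1/2}=O(T^{(1+3a)/2})$ and $a<1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
It suffices to treat $S_I^k$ for $I=\{1,\dots,T\}$ and $|k-\tau T|\le1$. Passing to the starred variables changes its mean negligibly. Let $A_t\le4m$ be the number of $t'\in I$ with $0<|t'-t|\le2m$ and $e_{t'}^*<e_t^*$. Let $q_t$ be the $k$th smallest of the $e_{t'}^*$ with $t'\in I$ and $|t'-t|>2m$. W.o.p.\ $R_t^I=1+A_t+N_t(e_t^*)$, and hence
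\begin{equation}\label{split}
\ind{R_t^I\le k}=\ind{e_t^*<q_t}-\sum_{l=1}^{A_t}\ind{N_t(e_t^*)=k-l}.
\end{equation}

Consider the first term. Since $q_t$ is independent of $(X_t^*,U_t^*)$,
\[
\E[Z_t^*(\ind{e_t^*<q_t}-\tau)]=\E H_\delta(q_t).
\]
We have $\{q_t\le y\}=\{N_t(y)\ge k\}$. By Lemma \ref{llt}(a), $|q_t|\le h$ w.o.p., and on $[-h,h]$ the distribution function of $q_t$ differs by $\lesssim T^{-1/2}$ from that of $N(-\gamma^\top\delta,\sigma^2/(Tf^2))$. Integrating the tails gives
\[
\E\min(q_t^2,h^2)-\frac{\sigma^2}{Tf^2}\lesssim T^{-3/2}+|\delta|^2 .
\]
As $H_\delta$ is bounded, \eqref{H} yields
\begin{equation}\label{first}
\E H_\delta(q_t)-\Gamma\delta-\frac{\sigma^2\nu}{2Tf^2}\lesssim T^{-3/2}+T^{-1/2}|\delta|.
\end{equation}

Now consider the sum in \eqref{split}. By Lemma \ref{llt}(a), w.o.p.\ it vanishes when $|e_t^*|>h$. In that case $\varphi_T(e_t^*+\gamma^\top\delta)$ is negligible as well. The variables $Z_t^*$, $e_t^*$ and $A_t$ are $\mathcal N_t$-measurable, and $e_t^*$ has a bounded density. Lemma \ref{llt}(b) with $y=e_t^*$ therefore gives
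\begin{equation}\label{second}
\E\Big[Z_t^*\sum_{l=1}^{A_t}\ind{N_t(e_t^*)=k-l}\Big]-\E[Z_t^*A_t\varphi_T(e_t^*+\gamma^\top\delta)]\lesssim T^{-3/2}.
\end{equation}
Since $\varphi_T'$ is bounded, the stars can be removed from the last expectation at negligible cost. It then becomes the sum, over $0<|j|\le2m$ with $t+j\in I$, of
\[
\E[Z_0\ind{e_j<e_0}\varphi_T(U_0-Z_0^\top\delta)].
\]

We simplify this expression in three steps. First, replace $\ind{e_j<e_0}$ by $\ind{U_j\le0}$. If $|e_0|\le h$ and $|X_j|\le m$, the two can differ only when $|e_j|\le2h$. By Condition \ref{c3}, $\P(|e_0|\le h,|e_j|\le2h)=O(h^2)$. As $\varphi_T=O(T^{-1/2})$, the error is $\lesssim T^{-3/2}$.

Second, replace $\varphi_T(U_0-Z_0^\top\delta)$ by $\varphi_T(U_0)$. Conditioning on $X_0$ shows that the error is at most $K\,\E|Z_0|^2\,|\delta|\int|\varphi_T'|=O(T^{-1/2}|\delta|)$.

Third, $\int\varphi_T=1/(Tf)$ and $\int|u|\varphi_T(u)\,du=O(T^{-3/2})$. The function $\kappa_jF_0'$ is bounded, so Condition \ref{c3} gives
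\[
\E[Z_0\ind{U_j\le0}\varphi_T(U_0)]=\int\kappa_j(u)F_0'(u)\varphi_T(u)\,du=\frac{\kappa_j(0)}T+O(T^{-3/2}).
\]

Finally, sum \eqref{first} and \eqref{second} over $t$. The result follows because, by Lemma \ref{basic},
\[
\sum_{0<|j|\le2m}\Big(1-\frac{|j|}T\Big)\kappa_j(0)=\sum_{j\ne0}\kappa_j(0)+O(1/T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{iid}]
Consider a block $I$ of $\ell$ independent observations. A residual has rank at most $k$ when it lies below the $k$th smallest of the other $\ell-1$. Hence
\begin{equation}\label{beta}
\E S_I^k(\delta)=\ell\,\E Q_\delta(\Xi_k),\qquad Q_\delta=H_\delta\circ F_\delta^{-1},\qquad\Xi_k\sim\mathrm{Beta}(k,\ell-k).
\end{equation}
The function $Q_\delta$ is bounded and has $s+1$ bounded derivatives near $\tau$. So for $j\le s$ it differs from its Taylor polynomial of degree $j$ at $\tau$ by $O(|u-\tau|^{j+1})$, for all $u\in(0,1)$. Since $F_\delta^{-1}(\tau)=O(|\delta|)$, $H_\delta'(y)=O(|y|+|\delta|)$ and $H_\delta''(y)=\nu+O(|y|+|\delta|)$, we have
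\begin{equation}\label{Q}
Q_\delta(\tau)=\Gamma\delta+O(|\delta|^2),\qquad Q_\delta''(\tau)=\nu/f^2+O(|\delta|).
\end{equation}

(a) Take $\ell=L$. The fractions in \eqref{weights} are the moments $\E\Xi_{k_l}^j$. Thus \eqref{weights} is equivalent to
\[
\sum_{l=0}^sw_{k_l}\E\{\sqrt L(\Xi_{k_l}-\tau)\}^j=\ind{j=0},\qquad j=0,\dots,s.
\]
The coefficients of this system converge to $\E(l+G)^j$, with $G\sim N(0,\tau(1-\tau))$. This is a monic polynomial of degree $j$ in $l$, so the limiting determinant is a nonzero Vandermonde determinant. Hence the weights are bounded. Taylor's formula now gives
\[
\sum_lw_{k_l}\E Q_\delta(\Xi_{k_l})=Q_\delta(\tau)+O(L^{-(s+1)/2}).
\]
Choose $\omega<a$, so that $2m<M$. The starred observations in one interleaved block are then i.i.d.\ with the original marginal law. Their residuals have a bounded density, so by \eqref{couple} they have w.o.p.\ the same ranks as the original residuals. Hence \eqref{beta} holds for each interleaved block up to a negligible error. Sum over the blocks, and use \eqref{Q} and $0\le T-ML<M$.

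(b) Take $\ell=T$, and let $\Xi$ be the mixture of the two $\Xi_k$ with weights $w_k$. Then $\E\Xi=\tau$ and $\Var\Xi=\tau(1-\tau)/T+O(T^{-2})$. The third and fourth central moments are $O(T^{-2})$. Therefore
\[
\E S(\delta)=TQ_\delta(\tau)+\tfrac12\tau(1-\tau)Q_\delta''(\tau)+O(1/T).
\]
Under independence, $\sigma^2=\tau(1-\tau)$ and $\kappa_j(0)=0$. Now use \eqref{Q} and $|\delta|\le T^{-1}+T|\delta|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $\delta^\dagger=\delta_n-\overline\Gamma^{-1}\bW$ and $z_n=\sup_\delta|\bS(\delta)-\E\bS(\delta)-\bW|$. Put
\[
x_n=C(r_n+t_n|\delta^\dagger|+z_n)+(nT)^{-1}.
\]
By \eqref{Wclt} and Proposition \ref{lin}, the sphere $|\delta-\delta^\dagger|=x_n$ lies in $\{|\delta|\le\varrho_n\}$ with probability tending to one. On this sphere, for large $C$,
\[
(\delta-\delta^\dagger)^\top\bS(\delta)\ge x_n\{cx_n-r_n-t_n(|\delta^\dagger|+x_n)-z_n\}>0.
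\]
By the subgradient inequality, the objective \eqref{profile} at any point outside the sphere is larger than at the radial projection of that point onto the sphere. So every minimizer satisfies $|\widehat\beta-\beta-\delta^\dagger|\le x_n$.
\end{proof}

\section{A Sharp Example}

We prove Theorem \ref{sharp} by computing the mean score in a specific model. We combine two types of units whose biases of order $1/T$ cancel, so that the next term can be seen.

\subsection{Data generating process}

Let $f_*$ be a symmetric, compactly supported $C^\infty$ density equal to $1$ on $[-\frac14,\frac14]$. Let $g$ be an odd $C^\infty$ function supported in $[-\frac14,\frac14]$, with
\[
|g|\le\tfrac12,\qquad g(u)=u\ \text{ for }|u|\le\tfrac1{16},\qquad\int_0^{1/4}g(u)\,du=0.
\]
Take independent standard normal variables $\eta_{it}$, and define signs $\xi_{it}$ and constants $\lambda_i$ as follows.
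\begin{description}
\item[Odd $i$ (dependent).] $\xi_{it}=\sgn(\eta_{it}+\eta_{i,t-1})$ and $\lambda_i=3/5$.
\item[Even $i$ (independent).] $\xi_{it}=\sgn(\eta_{it})$ and $\lambda_i=-1$.
\end{description}
Let $U_{it}$ have sign $\xi_{it}$, and let the $|U_{it}|$ be i.i.d.\ with density $2f_*$ on $(0,\infty)$, independent of the signs. Given the errors, let the $X_{it}\in\{-1,1\}$ be independent with means $\lambda_ig(U_{it})$.

Then $f_i(u\mid x)=f_*(u)(1+\lambda_ixg(u))$, which is smooth and has median zero. We have $f_i=\Gamma_i=1$, $\gamma_i=0$ and $\nu_i=\lambda_i$. Given the signs, the $X_{it}$ are independent and centered, so $V_i=1/4$. Given the signs and the regressors, the errors are independent with bounded densities. Also $|\kappa_{ij}(u)|\le|g(u)|$, so that $\kappa_{ij}(0)=0$. Thus Conditions \ref{c1}--\ref{c4} hold for every $s$.

For even $i$, $\sigma_i^2=1/4$. For odd $i$, the covariance of $\psi_{i0}$ and $\psi_{i1}$ is $\arcsin(1/2)/(2\pi)=1/12$, so $\sigma_i^2=5/12$. Hence $B_i=\lambda_i\sigma_i^2/2$ equals $1/8$ for odd $i$ and $-1/8$ for even $i$, and $d_n=0$.

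\subsection{The mean score}

Fix a unit. Let $k=T/2$ and $\Lambda=|\#\{t:U_t\le0\}-k|$. W.o.p.\ $\Lambda\le T^{2/3}$, and only observations with $|U_t|\le T^{-1/4}$ contribute to $S(\delta)-W$. In computing $\E S(\delta)=\E[S(\delta)-W]$, we may therefore take the $|U_t|$ to be uniform on $(0,\frac12)$, at negligible cost.

First let $\delta=0$. One side of zero contains $k+\Lambda$ errors. The difference $S(0)-W$ is the sum of $\xi_tX_t$ over the $\Lambda$ errors on that side which are closest to zero. Given the signs, the $j$th closest has mean absolute value $j/(T+2\Lambda+2)$. Up to a negligible term, it follows that
\[
\E S(0)=\lambda\,\E\frac{\Lambda(\Lambda+1)}{2(T+2\Lambda+2)}
=\lambda\Big\{\frac{\E\Lambda^2}{2T}+\frac{\E\Lambda}{2T}-\frac{\E\Lambda^3}{T^2}\Big\}+O(T^{-1}),
\]
where we used $\E\Lambda^4=O(T^2)$. We have $\E\Lambda^2=T\sigma^2+O(1)$. The central limit theorem and the fourth moment bound give $\E\Lambda\sim\sigma\sqrt{2T/\pi}$ and $\E\Lambda^3\sim2\sigma^3T\sqrt{2T/\pi}$. Thus
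\begin{equation}\label{level}
\E S(0)=B+\frac{\lambda\sigma(1-4\sigma^2)}{\sqrt{2\pi T}}+o(T^{-1/2}).
\end{equation}
The middle term vanishes for even $i$ and equals $-(30\pi T)^{-1/2}$ for odd $i$.

Next let $0<|\delta|\le T^{-5/4}$. Write $U_{(j)}$ for the ordered errors and $X_{[j]}$ for their regressors. Two observations with $j\le k<l$ can change order only if $U_{(l)}-U_{(j)}\le2|\delta|$. This requires at least $l-j$ specified uniform spacings to be at most $2|\delta|$. Given the signs, it therefore has probability at most $(CT|\delta|)^{l-j}$. So the expected number of such pairs with $l-j\ge2$ is $O(T^2\delta^2)$. Apart from an error bounded by a constant times their number,
\[
S(\delta)-S(0)=2\sgn(\delta)\,\ind{U_{(k+1)}-U_{(k)}<2|\delta|,\ X_{[k+1]}=-X_{[k]}=\sgn\delta}.
\]
Given signs with $1\le\Lambda\le T^{2/3}$, the event on the spacing has probability
\[
1-(1-4|\delta|)^{k+\Lambda}=2T|\delta|(1+o(1)).
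\]
The case $\Lambda=0$ has probability $o(1)$ and thus contributes $o(T|\delta|)$. Given the errors, the event on the regressors has probability $\frac14+o(1)$ when $|U_{(k)}|,|U_{(k+1)}|\le T^{-1/4}$. Consequently, uniformly in $|\delta|\le T^{-5/4}$ and up to a negligible term,
\begin{equation}\label{slope}
\E S(\delta)-\E S(0)=T\delta(1+o(1)).
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

Averaging \eqref{level} and \eqref{slope} over the units gives, uniformly in $|\delta|\le T^{-5/4}$,
\[
\E\bS(\delta)=\delta-c_0T^{-3/2}+o(T^{-3/2}+|\delta|).
\]
Since $(nT)^{-1/2}=O(T^{-3/2})$, Proposition \ref{convex} applies with $\varrho_n=T^{-5/4}$ and $\delta_n=c_0T^{-3/2}$. It gives the stated expansion of $\widehat\beta$. In each half panel the bias is $2^{3/2}$ times as large, which gives the expansion of $\widehat\beta_J$. Finally, $\sqrt{nT}\,T^{-3/2}=(n/T^2)^{1/2}$ is bounded away from zero. By \eqref{Wclt}, neither statement in \eqref{clt} can hold.\hfill$\square$

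\end{document}
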